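\documentclass[prd,amsmath,amssymb]{revtex4}
\newcommand{\Mp}{M_{\rm pole}}
\newcommand{\Ms}{M_{\rm scr}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Model-independent bounds on meson pole masses at finite temperature\\
from screening correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We relate meson pole and screening masses at finite temperature $T$ using only microcausality, positivity and asymptotic freedom. We prove that the static correlator at spatial momentum $Q$ is never smaller than the zero-momentum correlator at imaginary frequency $Q$. For every scalar and pseudoscalar channel, this gives a sharp upper bound on an effective pole mass, which equals the usual pole mass when one narrow peak dominates. The bound is at most the screening mass times an explicit factor that is measurable in lattice QCD. For the $\pi$, $K$, $\eta_8$ and $\kappa$ channels, we obtain the effective pole mass exactly from Euclidean data. We also obtain two-sided bounds on the position of an isolated pole and an upper bound on the spectral width. The results hold for any $T$ and any nonzero quark masses, and contain no fitted parameters.
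\end{abstract}

\maketitle

\section{Introduction}

A meson in a heat bath has two masses. The pole mass $\Mp$ is the frequency at which the meson oscillates at rest, and it enters the phenomenology of heavy-ion collisions. The screening mass $\Ms$ is the inverse range of static correlations. The two agree at $T=0$. At finite $T$, lattice QCD (LQCD) provides $\Ms$ in the continuum limit~\cite{HotQCD}, whereas $\Mp$ requires an ill-conditioned analytic continuation.

Ishii, Kouno and Yahiro~\cite{IKY} connected the two masses by fitting a Polyakov-loop extended Nambu--Jona-Lasinio (PNJL) model to LQCD data. They observed that
\begin{equation}
\Ms^{\xi}-\Mp^{\xi}\approx \Ms^{\xi'}-\Mp^{\xi'},\qquad
\Mp^{\xi}/\Mp^{\xi'}\approx \Ms^{\xi}/\Ms^{\xi'} .
\label{IKY}
\end{equation}
In their model the first relation holds for scalar mesons $\xi,\xi'$, and the second holds within 20\% for spin-zero mesons of equal parity. It is not known how much of this carries over to QCD. A recent comparison~\cite{RS} shows that models disagree even on the sign of $\Ms-\Mp$ for the pion.

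More is known near the chiral limit in the broken phase. Pisarski and Tytgat~\cite{PT} noted that a subluminal pion velocity $u$ implies $\Mp\le\Ms$. Son and Stephanov~\cite{SS} expressed $u=\Mp/\Ms$ through static quantities. This approach has been applied in LQCD under the assumption that a narrow pion peak dominates~\cite{Brandt,Krasniqi}. Another method~\cite{LP} reconstructs spectral functions from spatial correlators, assuming that the thermoparticle terms of the Bros--Buchholz representation~\cite{BB} dominate. Neither method supplies a rigorous bound on its error.

Microcausality is a natural source of such bounds. It restricts the Taylor coefficients of an analytic dispersion law in units of its radius of convergence~\cite{Heller,Disp}, and it combines with positivity to constrain the whole retarded function~\cite{CLSZ}. The work closest to our method is that of Meyer~\cite{Meyer} and C\`e {\it et al.}~\cite{Ce}. They used once-subtracted dispersion relations at fixed virtuality to study photon emission and the structure functions of the plasma. We adapt their idea, but we do not assume the high-energy behavior that a single subtraction requires.

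In this paper we prove an inequality between temporal and screening correlators, Eq.~\eqref{main}, and turn it into an exact relation between masses, Eq.~\eqref{exact}. For a pole at the bottom of the spectrum, the simplest consequence is
\begin{equation}
\Mp^2\le \Ms^2\,\frac{1+\epsilon+\lambda}{1-\lambda\Ms^2/(2\pi T)^2}.
\label{simple}
\end{equation}
Here $\epsilon$ is the relative weight of excited screening states, and $\lambda$ measures the anisotropy of the Euclidean correlator at momentum $2\pi T$. We extend this bound to broad peaks and to mixed channels. In channels with a Ward identity we also bound the mass from below and the width from above, Eqs.~\eqref{width}--\eqref{gamma}. To our knowledge, these are the first bounds between the two masses that need no model, chiral expansion or spectral ansatz.

Section~\ref{formalism} states the assumptions and definitions. The bounds are derived and discussed in Sec.~\ref{results} and summarized in Sec.~\ref{summary}.

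\section{Formalism}
\label{formalism}

\subsection{Setting}

We consider QCD in infinite volume, with nonzero quark masses and zero chemical potential. Let $J$ be a renormalized Hermitian scalar or pseudoscalar quark bilinear. Its retarded correlator is
\begin{equation}
\chi(\omega,k)=i\int d^4y\,e^{i\omega y^0-iky^3}\theta(y^0)\langle[J(y),J(0)]\rangle_T ,
\end{equation}
and its spectral function is $\rho=\im\chi$. The function $\chi$ is even in $k$ and obeys $\chi(\omega,k)^*=\chi(-\omega^*,-k^*)$. At $\omega=i\omega_n$, with $\omega_n=2\pi nT>0$, it equals the connected Matsubara correlator $\chi_{\rm E}(\omega_n,k)$. Both are defined up to a common contact term, linear in $k^2-\omega^2$ and independent of $T$, which cancels in all our results.

We assume the following standard properties of QCD.
\begin{itemize}
\item[(P1)] {\it Microcausality.} The retarded correlator is a tempered distribution supported in the forward light cone. Hence $\chi$ is analytic in the tube $\im\omega>|\im k|$.
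\item[(P2)] {\it Positivity.} One has $\omega\rho(\omega,k)\ge0$, and the Euclidean theory is reflection positive along $y^3$.
\item[(P3)] {\it Asymptotic freedom.} Write $\chi=\chi_0(k^2-\omega^2)+\delta\chi$, where $\chi_0$ is the vacuum correlator. The K\"all\'en--Lehmann density of $\chi_0$ grows like $s$ up to logarithms. Thus $|\chi_0(x)|\le C_\gamma(1+x)^{1+\gamma}$ for $x\ge0$ and every $\gamma>0$. The thermal part is less singular at short distance: for each Schwartz function $\varphi$,
\begin{equation}
\int d^4y\,\delta\chi(y)\,\varphi(\Lambda y)=O(\Lambda),\qquad\Lambda\to\infty .
\label{uv}
\end{equation}
\end{itemize}
We set $T=1$ in estimates of this kind. Condition \eqref{uv} is much weaker than the operator product expansion~\cite{CH}, in which the thermal terms start at dimension four and give $\Lambda^{-2}$ up to logarithms.

These properties imply that, for some constants $C$ and $r$,
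\begin{equation}
|\delta\chi(\omega,k)|\le C|\omega|\left(\frac{|\omega|}{\im\omega-|\im k|}\right)^{r}
\label{growth}
\end{equation}
in the part of the tube with $|\omega|\ge1$ and $|k|\le2|\omega|$. Indeed, by the uniform boundedness principle, the left side of Eq.~\eqref{uv} is bounded by $C\Lambda\|\varphi\|$ for all $\Lambda\ge1$, with one fixed Schwartz norm. Take $\Lambda=|\omega|$ and $\varphi(y)=\vartheta(y)\exp[i(\omega y^0-ky^3)/\Lambda]$. Here $\vartheta$ has bounded derivatives, equals 1 within unit distance of the forward cone, and vanishes beyond distance 2. Then $\varphi$ and its derivatives are bounded by constants times $e^{-dy^0}$, with $d=(\im\omega-|\im k|)/\Lambda$. Hence $\|\varphi\|\le Cd^{-r}$, which proves Eq.~\eqref{growth}.

\subsection{Meson pole masses}

The temporal correlator is $\chi_{\rm t}(x)=\chi(i\sqrt x,0)$ for $x>0$. LQCD gives it only at the points $x_n=\omega_n^2$. We introduce
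\begin{equation}
A_{\rm t}(x)=\frac{\chi_{\rm E}(0,0)-\chi_{\rm t}(x)}{x},\qquad
d\nu_{\rm t}(s)=\frac{\rho(\sqrt s,0)}{\pi s}\,ds .
\end{equation}
A possible zero-frequency term $\chi_{\rm E}(0,0)-\chi_{\rm t}(0^+)\ge0$ is included in $\nu_{\rm t}$ as a $\delta$ function at $s=0$. The twice-subtracted dispersion relation at $k=0$ then reads
\begin{equation}
A_{\rm t}(x)-A_{\rm t}(x')=\int d\nu_{\rm t}(s)\left[\frac1{s+x}-\frac1{s+x'}\right].
\label{At}
\end{equation}

The ultraviolet continuum makes the total weight of $\nu_{\rm t}$ infinite. We therefore use the normalized average
\begin{equation}
\langle F\rangle=\frac1N\int Fw\,d\nu_{\rm t},\qquad
w(s)=\frac1{(s+x_1)(s+x_2)},\qquad N=\int w\,d\nu_{\rm t}.
\label{average}
\end{equation}
The weight $w$ is nearly constant at frequencies well below $2\pi T$. We define the effective pole mass $\cM(x)$ by
\begin{equation}
\frac1{\cM^2(x)+x}=\left\langle\frac1{s+x}\right\rangle ,
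\label{Meff}
\end{equation}
with $\cM(0)$ understood as a limit. This definition applies to any line shape. For a single sharp peak, $\cM(x)=\Mp$. If the spectrum starts with a pole and has further weight above it, then $\Mp\le\cM(x)$.

\subsection{Meson screening masses}

The screening correlator in momentum space is $\chi_{\rm s}(x)=\chi_{\rm E}(0,\sqrt x)$. By reflection positivity, its Fourier transform at separation $z\ne0$ has the form $\frac12\int d\nu_{\rm s}(s)\sqrt s\,e^{-\sqrt s|z|}$ with $\nu_{\rm s}\ge0$. The support of $\nu_{\rm s}$ starts at $\Ms^2$, which we take to be positive. The function
\begin{equation}
A_{\rm s}(x)=\frac{\chi_{\rm E}(0,0)-\chi_{\rm s}(x)}{x}
\end{equation}
obeys Eq.~\eqref{At} with $\nu_{\rm s}$ in place of $\nu_{\rm t}$.

We measure the breaking of Lorentz symmetry by the anisotropy
\begin{equation}
\ell(x)=A_{\rm t}(x)-A_{\rm s}(x)=\frac{\chi_{\rm s}(x)-\chi_{\rm t}(x)}{x}.
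\end{equation}
Its values at the Matsubara points are ultraviolet-finite LQCD observables:
\begin{equation}
\ell_n\equiv\ell(x_n)=\frac{\chi_{\rm E}(0,\omega_n)-\chi_{\rm E}(\omega_n,0)}{\omega_n^2}.
\end{equation}
For any $a_j>0$ and any coefficients with $\sum_jc_j=0$, Eq.~\eqref{At} gives
\begin{equation}
\int(d\nu_{\rm t}-d\nu_{\rm s})\sum_j\frac{c_j}{s+a_j}=\sum_jc_j\,\ell(a_j).
\label{transfer}
\end{equation}

\subsection{Channels with a Ward identity}
\label{ward}

Suppose that $\partial_\mu j^\mu=mJ$ for a nonanomalous flavor current, with $m\ne0$. Axial currents give the $\pi$ and $K$ channels, with $m=2m_l$ and $m=m_l+m_s$. They also give the $\eta_8$ channel, where $mJ$ is the mass-weighted octet density. The strangeness-changing vector current gives the $\kappa$ channel, with $m=m_s-m_l$.

Couple $j^\mu$ to a Euclidean background field, and let $K_{\mu\nu}(q)$ be the second derivative of the free energy density with respect to that field. A pure-gauge background can be rotated into the mass term, which gives the Ward identity
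\begin{equation}
q_\mu q_\nu K_{\mu\nu}(q)=m^2[\chi_{\rm E}(0)-\chi_{\rm E}(q)].
\end{equation}
Hence $K_{33}(0,k)=m^2A_{\rm s}(k^2)$, and $K_{44}(\omega_n,0)=m^2A_{\rm t}(x_n)$ for $n\ge1$.

Define the static susceptibilities $f_{\rm s}^2=K_{33}(0)$ and $f_{\rm t}^2=K_{44}(0)$. Their common contact term cancels in the difference. Since static correlations have finite range, $f_{\rm s}^2=m^2A_{\rm s}(0)$. Likewise, $f_{\rm t}^2$ equals $m^2A_{\rm t}(0^+)$ plus a nonnegative zero-frequency term. That term is present only if the charge $\int d^3y\,j^0$ overlaps with a conserved quantity~\cite{Mazur}. No conserved charge of QCD has these quantum numbers, and we make the usual ergodicity assumption that the term vanishes. Then
\begin{equation}
\ell(0)=(f_{\rm t}^2-f_{\rm s}^2)/m^2 .
\label{ell0}
\end{equation}
This assumption is not used in Secs.~\ref{ineq} and \ref{relation}.

\section{Results}
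\label{results}

\subsection{Inequality between temporal and screening correlators}
\label{ineq}

Properties (P1)--(P3) imply
\begin{equation}
\chi_{\rm t}(Q^2)\le\chi_{\rm s}(Q^2),\quad\text{that is,}\quad\ell(Q^2)\ge0,
\qquad\text{for all }Q>0 .
\label{main}
\end{equation}
This includes the range $Q<2\pi T$, where there are no temporal data. The proof has three steps.

{\it Step 1: convexity along a curve.} Fix $Q>0$ and $0<v<1$, and set
\begin{equation}
f(\omega)=\chi\bigl(\omega,\sqrt{Q^2+v^2\omega^2}\bigr).
\end{equation}
The branch of the root is irrelevant because $\chi$ is even in $k$. Writing $v\omega=Q\sinh(a+ib)$ and $k=Q\cosh(a+ib)$, we find
\begin{equation}
|\im k|=|\tanh a|\,v\,\im\omega\le v\,\im\omega .
\label{inside}
\end{equation}
The curve therefore lies in the tube, and $f$ is analytic for $\im\omega>0$.

On the real boundary, $(\omega,Q)$ are analytic coordinates, and the curve approaches the boundary from inside the tube. Hence $\im f(\omega+i0)=\rho(\omega,\sqrt{Q^2+v^2\omega^2})$, and $\omega\,\im f\ge0$ by (P2). If $\rho$ contains $\delta$ functions, we first average over $Q$ with a smooth positive weight. The average can be removed once convexity is established, because $f$ is continuous in $Q$ for $\im\omega>0$.

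By (P3) and Eqs.~\eqref{growth} and \eqref{inside}, $|f|$ is bounded at large $|\omega|$ by $|\omega|^3$ times a power of $|\omega|/\im\omega$. Two subtractions in $\omega^2$ therefore suffice in the dispersion relation for $f$. Differentiating it twice, we find for the real function $g(x)=f(i\sqrt x)$
\begin{equation}
g''(x)=\frac2\pi\int_0^\infty ds\,
\frac{\rho(\sqrt s,\sqrt{Q^2+v^2s})}{(s+x)^3}\ge0 .
\label{convex}
\end{equation}

{\it Step 2: two points on the curve.} At $x_v=Q^2/v^2$ the spatial momentum vanishes, so $g(x_v)=\chi_{\rm t}(x_v)$. For small $x$ the momentum is real. At fixed real $k$, the ordinary spectral representation shows that $\chi(i\sqrt x,k)$ is convex in $x$, and that its limit at $x=0$ is at most $\chi_{\rm s}(k^2)$. Hence $\chi(i\sqrt x,k)\le\chi_{\rm s}(k^2)+Cx$ for $x\le1$ and $|k|\le Q$. It follows that $g(0^+)\le\chi_{\rm s}(Q^2)$. Convexity of $g$ now gives, for any $X>x_v$,
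\begin{equation}
\chi_{\rm t}(x_v)\le\left(1-\frac{x_v}X\right)\chi_{\rm s}(Q^2)+x_v\frac{g(X)}X .
\label{chord}
\end{equation}

{\it Step 3: the limit $v\to1$.} At $x=X$ we have $k^2-\omega^2=Q^2+(1-v^2)X$ and $\im\omega-|\im k|\ge(1-v)\sqrt X$. Choose $X=(1-v)^{-2r-2}$ and $\gamma<1/(2r+2)$. Then (P3) and Eq.~\eqref{growth} give
\begin{equation}
\frac{|g(X)|}X\le C\left[(1-v)X^\gamma+X^{-1/2}(1-v)^{-r}\right]\longrightarrow0
\qquad(v\to1),
\end{equation}
with $C$ independent of $v$. In this limit Eq.~\eqref{chord} becomes Eq.~\eqref{main}, which completes the proof.

The proof also shows the physical meaning of $\ell$. By Eq.~\eqref{convex}, the chord of $g$ between $0$ and $X$ lies above $g(x_v)$ by
\begin{equation}
\frac{x_v(X-x_v)}\pi\int_0^\infty ds\,
\frac{\rho(\sqrt s,\sqrt{Q^2+v^2s})}{s(s+x_v)(s+X)} .
\end{equation}
If $\rho$ is continuous at spacelike momenta, we may keep this term and apply Fatou's lemma to obtain
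\begin{equation}
\ell(Q^2)\ge\frac2\pi\int_0^\infty d\omega\,
\frac{\rho(\omega,\sqrt{\omega^2+Q^2})}{\omega(\omega^2+Q^2)} .
\label{sumrule}
\end{equation}
In particular, the integral converges. Equality holds whenever $\chi$ obeys a once-subtracted dispersion relation at fixed virtuality, of the type used in Ref.~\cite{Ce}. In that case the two correlators differ only through spacelike spectral weight, that is, through Landau damping. Appendix~\ref{loop} verifies the equality for the quark loop of the PNJL model.

\subsection{Relation between pole and screening masses}
\label{relation}

For $0<x<x_1$, the effective pole mass satisfies the exact relation
\begin{equation}
\frac1{\cM^2(x)+x}=S(x)+\frac{\ell(x)}{N(x_1-x)(x_2-x)},
\label{exact}
\end{equation}
where
\begin{align}
N&=\int w\,d\nu_{\rm s}+\frac{\ell_1-\ell_2}{x_2-x_1},
\label{N}\\
NS(x)&=\int\frac{w\,d\nu_{\rm s}}{s+x}
-\frac1{x_2-x_1}\left[\frac{\ell_1}{x_1-x}-\frac{\ell_2}{x_2-x}\right].
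\label{S}
\end{align}
To see this, insert the partial fractions
\begin{align}
w&=\frac1{x_2-x_1}\left[\frac1{s+x_1}-\frac1{s+x_2}\right],\nonumber\\
\frac w{s+x}&=\frac1{(x_1-x)(x_2-x)(s+x)}
-\frac1{x_2-x_1}\left[\frac1{(x_1-x)(s+x_1)}-\frac1{(x_2-x)(s+x_2)}\right]
\end{align}
into Eq.~\eqref{transfer}. The same fractions express the integrals over $\nu_{\rm s}$ through $A_{\rm s}(x)$, $A_{\rm s}(x_1)$ and $A_{\rm s}(x_2)$. Thus $N$ and $S(x)$ follow from the screening correlator and the two numbers $\ell_1,\ell_2$, without any fit or analytic continuation.

The only unknown on the right of Eq.~\eqref{exact} is $\ell(x)$, and Eq.~\eqref{main} fixes its sign. Whenever $S(x)>0$, we conclude that
\begin{equation}
\cM^2(x)\le\Mb^2(x)\equiv\frac1{S(x)}-x,\qquad0\le x<x_1 .
\label{upper}
\end{equation}
The case $x=0$ follows by taking the limit.

To display the screening mass explicitly, write $d\nu_{\rm s}=Z\delta(s-\Ms^2)ds+d\nu'$ with $Z>0$, and define
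\begin{equation}
N_0=Zw(\Ms^2),\qquad
\epsilon=\frac1{N_0}\int w\,d\nu',\qquad
\lambda=\frac{\ell_1}{(x_2-x_1)N_0}.
\end{equation}
Since $\nu'\ge0$ and $\ell_2\ge0$, Eqs.~\eqref{N} and \eqref{S} give
\begin{equation}
N\le N_0(1+\epsilon+\lambda),\qquad
NS(x)\ge N_0\left[\frac1{\Ms^2+x}-\frac\lambda{x_1-x}\right].
\end{equation}
If the last bracket is positive, then
\begin{equation}
\Mb^2(x)+x\le(\Ms^2+x)\,
\frac{1+\epsilon+\lambda}{1-\lambda(\Ms^2+x)/(x_1-x)} .
\label{explicit}
\end{equation}
For a pole at the bottom of the spectrum, $\Mp\le\cM(0)\le\Mb(0)$. This proves Eq.~\eqref{simple}.

A thermal peak has a low-frequency tail, and the bound allows for it. Suppose that at most a fraction $P$ of the weight in Eq.~\eqref{average} lies below the frequency $\mu$. For $x>0$ we then have $\langle(s+x)^{-1}\rangle\le P/x+(1-P)/(\mu^2+x)$. Combining this with Eq.~\eqref{upper} gives
\begin{equation}
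\mu^2\left[1-P\left(1+\frac{\Mb^2(x)}x\right)\right]\le\Mb^2(x).
\label{broad}
\end{equation}

Mixed channels, such as $\eta$--$\eta'$ and $\sigma$--$f_0$, are treated with $J=c_1J_{\bar ll}+c_2J_{\bar ss}$ for real $c_i$. Suppose that the two lowest screening states have linearly independent couplings to these operators. Let $N_0>0$ be their combined contribution to $\int w\,d\nu_{\rm s}$, and let $\nu'$ contain the remaining states. The derivation of Eq.~\eqref{explicit} then holds for all $c_i$, with $\Ms$ the larger screening mass and with $\epsilon$ and $\lambda$ maximized over $c_i$. The residue of a nondegenerate real pole has rank one, and it is real by time reversal. We can therefore choose $c_i$ to remove the lighter pole. Equation~\eqref{broad} then bounds the heavier peak by the heavier screening mass, and Eq.~\eqref{simple} applies if no other weight lies below that peak.

\subsection{Two-sided bounds for $\pi,K,\eta_8,\kappa$ channels}
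\label{twosided}

In the channels of Sec.~\ref{ward}, $\ell(0)$ is a static observable. Equations~\eqref{ell0} and \eqref{exact} therefore determine $\Omega\equiv\cM(0)$ exactly:
\begin{equation}
\frac1{\Omega^2}=S(0)+\frac{f_{\rm t}^2-f_{\rm s}^2}{m^2Nx_1x_2}.
\label{Omega}
\end{equation}
Equation~\eqref{main} shows in addition that $f_{\rm s}^2\le f_{\rm t}^2$ for any $T$ and any quark masses.

If the ground state dominates and $\Ms\ll2\pi T$, then $S(0)\simeq1/\Ms^2$, $Nx_1x_2\simeq Z$ and $f_{\rm s}^2\simeq m^2Z/\Ms^2$. Equation~\eqref{Omega} then reduces to the Son--Stephanov formula $\Omega\simeq(f_{\rm s}/f_{\rm t})\Ms$~\cite{SS}. By itself, however, $\Omega$ is only an average over the spectrum. We now show that causality also limits how far the spectrum can lie from $\Omega$.

For $0<x<x_1$, let $\Delta(x)=\Mb^2(x)-\Omega^2$, which is known from Euclidean data. Whatever the line shape, the spread of the frequency $\omega=\sqrt s$ obeys
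\begin{equation}
\left\langle\left(\frac\omega\Omega-\frac\Omega\omega\right)^2\frac x{\omega^2+x}\right\rangle
\le\frac{\Delta(x)}{\Omega^2}.
\label{width}
\end{equation}
If the spectrum consists of a pole and a remainder above a threshold $s_0>\Omega^2$, then
\begin{equation}
1-\left(1+\frac{s_0}x\right)\frac{\Delta(x)}{s_0-\Omega^2}
\le\frac{\Mp^2}{\Omega^2}\le1 .
\label{enclosure}
\end{equation}

Both statements follow from Eq.~\eqref{upper} by Temple's method~\cite{Temple}; see Ref.~\cite{BJO} for related bounds that use Matsubara data alone. For any $\alpha$ and $\beta$,
\begin{equation}
\frac{(s-\alpha)(s-\beta)}{s(s+x)}=1+\frac{\alpha\beta}{xs}-\frac{(x+\alpha)(x+\beta)}{x(s+x)} .
\end{equation}
We average this identity using Eq.~\eqref{Meff}, write $\cM=\cM(x)$, and obtain
\begin{equation}
(\Omega^2+x)\left\langle\frac{(s-\alpha)(s-\beta)}{s(s+x)}\right\rangle
=\frac{(\Omega^2-\alpha)(\Omega^2-\beta)}{\Omega^2}
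+\frac{(x+\alpha)(x+\beta)(\cM^2-\Omega^2)}{x(\cM^2+x)} .
\label{identity}
\end{equation}

First take $\alpha=\beta=\Omega^2$. The left side is nonnegative, so $\cM\ge\Omega$. Moreover,
\begin{equation}
\left\langle\frac{x(s-\Omega^2)^2}{s(s+x)}\right\rangle
=\frac{\Omega^2+x}{\cM^2+x}\,(\cM^2-\Omega^2)\le\Delta(x),
\end{equation}
which is Eq.~\eqref{width}.

Next take $\alpha=\Mp^2$ and $\beta=s_0$. The left side of Eq.~\eqref{identity} is again nonnegative, because there is no weight between $\alpha$ and $\beta$. Using $\Mp\le\Omega\le\cM\le\Mb$, we find
\begin{equation}
\frac{(\Omega^2-\Mp^2)(s_0-\Omega^2)}{\Omega^2}\le\frac{x+s_0}x\,\Delta(x),
\end{equation}
which is Eq.~\eqref{enclosure}.

The result can also be stated as a bound on damping. Define the damping function $\Gamma(Q)$ at imaginary frequency, as in the memory-function formalism~\cite{Mori}, by
\begin{equation}
\left\langle\frac1{s+Q^2}\right\rangle=\frac1{Q^2+Q\Gamma(Q)+\Omega^2}.
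\end{equation}
Then $Q\Gamma(Q)=\cM^2(Q^2)-\Omega^2$, so that
\begin{equation}
0\le\Gamma(Q)\le\Delta(Q^2)/Q,\qquad0<Q<2\pi T .
\label{gamma}
\end{equation}
This bound is exact. If one further approximates $\Gamma$ by a constant for frequencies up to some $Q>\Omega$, the pole lies at $\omega=\Mp-i\Gamma/2$ with $\Mp^2=\Omega^2-\Gamma^2/4$. In that approximation,
\begin{equation}
\Omega^2-\frac{\Delta^2(Q^2)}{4Q^2}\le\Mp^2\le\Omega^2 .
\label{damped}
\end{equation}

\subsection{Discussion}

Two examples show that the upper bound is optimal for two-point functions obeying (P1)--(P3). The first is
\begin{equation}
\chi=\frac{Z\Ms^2}{k^2+\Ms^2-\omega^2/u^2},\qquad0<u\le1 .
\end{equation}
Its screening correlator is independent of $u$, while $\Mp=u\Ms$. At $u=1$, Eq.~\eqref{simple} is an equality. Since $u$ may be arbitrarily small, $\chi_{\rm s}$ alone gives no lower bound on $\Mp$, and further input such as $f_{\rm t}$ is necessary. Also, $u$ may differ from one channel to another. Neither of the relations \eqref{IKY} therefore follows from (P1)--(P3). The second amounts to $u_\xi\approx u_{\xi'}$, which can be tested in LQCD with Eq.~\eqref{Omega}.

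The second example shows that the correction factor in Eq.~\eqref{simple} cannot be omitted. Take
\begin{equation}
\chi=\left[(D+k^2ee^{\rm T}-\omega^2)^{-1}\right]_{11},\qquad
D={\rm diag}(M_1^2,M_2^2),\qquad e=(\cos\theta,\sin\theta)^{\rm T}.
\end{equation}
This describes two coupled fields with positive energy and signal speeds 0 and 1. One finds $\chi_{\rm t}(x)=1/(M_1^2+x)$ and
\begin{equation}
A_{\rm s}(x)=\frac{\cos^2\theta}{M_1^4}\frac{\Ms^2}{\Ms^2+x},\qquad
\frac1{\Ms^2}=\frac{\cos^2\theta}{M_1^2}+\frac{\sin^2\theta}{M_2^2},\qquad
\ell(0)=\frac{\sin^2\theta}{M_1^4}.
\end{equation}
Let $\theta$ and $M_2$ tend to zero at a fixed ratio. Then $\Ms$ can approach any value below $\Mp=M_1$, while $\Mb(0)\to\Mp$ by Eq.~\eqref{exact}. Thus causality alone does not imply $\Mp\le\Ms$, and Eq.~\eqref{upper} is sharp for every ratio $\Mp/\Ms\ge1$.

This bears on the disagreement among models found in Ref.~\cite{RS}. A pole at the bottom of the spectrum can lie appreciably above the screening mass only if $\epsilon$ or $\lambda$ is appreciable, or if the model violates one of (P1)--(P3).

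Finally, we estimate how tight the bounds should be for the pion. The following numbers are rough estimates, not measurements. At $T=128$ MeV, Ref.~\cite{Krasniqi} finds quasiparticle and screening masses of $0.892(14)$ and $1.105(14)$ times the vacuum mass. Taking 130 MeV for the latter, we use $\Omega\approx116$ MeV and $\Ms\approx144$ MeV. For $J=\bar\psi i\gamma_5\tau_3\psi/\sqrt2$, the vacuum value of $Z$ is $f_\pi^2M_\pi^2/(2m_l^2)\approx7$ GeV$^2$, and we take 5 GeV$^2$ at this temperature. Using the free-quark continuum $d\nu'=3ds/(8\pi^2)$ for $\epsilon$ and the pion pole for $\lambda$, we get
\begin{equation}
\epsilon\approx\frac{\ln4}{2\pi^2}\frac{x_1}Z\approx0.009,\qquad
\lambda\approx\frac{4(\Ms^2-\Omega^2)}{3x_1}\approx0.015 .
\end{equation}
With these values, $\Mb(0)$ exceeds $\Ms$ by at most about 1\%. At $Q=300$ MeV, Eq.~\eqref{gamma} gives $\Gamma(Q)\lesssim35$ MeV, and Eq.~\eqref{damped} places $\Mp$ within about 1\% of $\Omega$. For heavier mesons and at higher $T$ the ground state is less dominant, and Eq.~\eqref{upper} should be used instead of Eq.~\eqref{explicit}.

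\section{Summary}
\label{summary}

We have shown from microcausality, positivity and asymptotic freedom that the screening correlator bounds the temporal correlator from above at every Euclidean momentum. Together with the exact relation \eqref{exact}, this gives a sharp upper bound on the effective pole mass in every scalar and pseudoscalar channel. In the $\pi$, $K$, $\eta_8$ and $\kappa$ channels, Ward identities and ergodicity fix the effective pole mass exactly. Causality then bounds the spectral width and encloses an isolated pole from both sides. Unlike the relations \eqref{IKY}, these results need no model, and their corrections are computable from Euclidean data.

For $\eta'$, $a_0$, $\sigma$ and $f_0$ we have obtained upper bounds only. The bounds concern the whole spectral weight, so they say little about a meson peak if a transport peak or the continuum carries most of that weight. Their evaluation in LQCD remains to be done. Besides the screening correlator, it requires only $\ell_1$, $\ell_2$ and $f_{\rm t}^2-f_{\rm s}^2$, together with a threshold $s_0$ if Eq.~\eqref{enclosure} is used.

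\appendix
\section{Check with the quark loop of the PNJL model}
\label{loop}

Consider $J=\bar\psi i\gamma_5\psi$ for one flavor of mass $M$ and energy $E=\sqrt{p^2+M^2}$. Let $n(E)\ge0$ be the Fermi distribution or its Polyakov-loop generalization. With $Q^2=k^2-\omega^2$, the thermal part of the loop needs no regulator and is
\begin{equation}
\delta\chi={\rm const}+2N_cQ^2\int\frac{d^3p}{(2\pi)^3}\frac{n(E)}E
\sum_\pm\frac1{Q^2\pm2(E\omega-p_3k)} .
\label{oneloop}
\end{equation}
The vacuum part cancels in $\ell$. Evaluating Eq.~\eqref{oneloop} at $(\omega,k)=(0,Q)$ and $(iQ,0)$ gives
\begin{equation}
\ell(Q^2)=\frac{N_c}{2\pi^2}\int_M^\infty dE\,n(E)
\left[\frac1Q\ln\left|\frac{2p+Q}{2p-Q}\right|-\frac{4p}{4E^2+Q^2}\right].
\label{direct}
\end{equation}

At spacelike momenta, the imaginary part of Eq.~\eqref{oneloop} is
\begin{equation}
\rho=\frac{N_cQ^2}{4\pi k}\int_{(bk-\omega)/2}^{(bk+\omega)/2}dE\,n(E),
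\qquad b=\sqrt{1+4M^2/Q^2}.
\end{equation}
At fixed $E$ and $Q$, the condition $|2E-bk|<\omega$ is equivalent to $k_-<k<k_+$, where $k_\pm=Q^2(bE\pm p)/(2M^2)$. Since $d\omega/\omega=k\,dk/(k^2-Q^2)$, the right side of Eq.~\eqref{sumrule} becomes
\begin{equation}
\frac{N_c}{2\pi^2}\int_M^\infty dE\,n(E)\int_{k_-}^{k_+}\frac{Q^2\,dk}{k^2(k^2-Q^2)}
=\frac{N_c}{2\pi^2}\int_M^\infty dE\,n(E)
\left[\frac1{2Q}\ln\frac{k-Q}{k+Q}+\frac1k\right]_{k_-}^{k_+}.
\end{equation}
The endpoints satisfy
\begin{equation}
\frac1{k_-}-\frac1{k_+}=\frac{4p}{4E^2+Q^2},\qquad
(k_-\pm Q)(k_+\mp Q)=\frac{Q^2(2p\pm Q)^2}{4M^2}.
\end{equation}
Substituting these values reproduces Eq.~\eqref{direct}. Hence Eq.~\eqref{sumrule} holds with equality for the quark loop, and $\ell(Q^2)\ge0$.

\end{document}
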